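\documentclass[12pt]{article}
\usepackage{palatino,cite,amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Ps}{P^{\rm sin}}
\newcommand{\Pp}{P^{\rm pair}}
\newcommand{\mt}{\tilde m}

\begin{document}

\begin{center}
{\Large\bf Three-Generation Slepton Flavour Violation\\ at Colliders: Sharp Bounds from Radiative Decays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Slepton mixing gives rise both to flavour oscillations at colliders and to the decays $l_\alpha\to l_\beta\gamma$. Existing correlations between the two assume two generations, a specific model, or a numerical scan. First, we derive optimal correlations for arbitrary mixing of nearly degenerate sleptons with a common width. The sum of the radiative rates involving one flavour bounds the collider signals involving that flavour. In single production and in flavour-blind pair production, the two-generation formula with maximal mixing is the exact upper envelope. The decay $\mu\to e\gamma$ alone does not restrict the $e\mu$ signal, which can be maximal while this decay vanishes at one loop. It does bound the CP asymmetries in all three channels, and we find the best constants. Second, we apply these results to the supersymmetric seesaw model. For degenerate Majorana masses and a real Casas--Ibarra matrix, $\mu\to e\gamma$ bounds every channel. General Yukawa couplings can give large $e\mu$ signals with a strongly suppressed radiative rate.
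\end{abstract}

\section{Introduction}

Lepton flavour is not conserved in neutrino oscillations, and in a supersymmetric theory there is no reason for the slepton masses to conserve it. Supersymmetric lepton flavour violation (SLFV) is restricted by the limits \cite{MEG,Belle,BaBar}
\begin{gather}
Br(\mu\to e\gamma)<1.5\cdot10^{-13},\nonumber\\
Br(\tau\to\mu\gamma)<4.2\cdot10^{-8},\qquad Br(\tau\to e\gamma)<3.3\cdot10^{-8}.\label{limits}
\end{gather}
These decays compare the slepton mass splittings with the mass $\mt$. Oscillations of sleptons produced at the LHC or a linear collider (LC) compare them with the much smaller width $\Gamma$ \cite{ACFH1,ACFH2}. One would therefore like to know exactly how large a collider signal the rare decays permit.

For two generations with mixing angle $\tilde\theta$ and $x=\Delta\mt/\Gamma$, the flavour violating fractions in single and in $s$-channel pair production are \cite{ACFH1,ACFH2}
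\begin{equation}
\Ps=\chi\sin^22\tilde\theta,\qquad \Pp=\chi(3-4\chi)\sin^22\tilde\theta,\qquad \chi=\frac{x^2}{2(1+x^2)}.\label{two}
\end{equation}
Deppisch, Kalinowski, P\"as, Redelbach and R\"uckl \cite{DKPRR} used these expressions to compare the LC reach with $\tau\to\mu\gamma$, see also \cite{HNST,GKR}. They also correlated cross-sections with radiative rates in a seesaw model with degenerate heavy neutrinos, following \cite{DPRRS}. In that model the absence of $\mu\to e\gamma$ severely limits the $\tau\mu$ and $e\mu$ signals. Later LC studies of the seesaw model are given in \cite{CEGL,AFRT}. General three-generation cross-sections were written in terms of mixing matrices in \cite{ACFH2}, where the CP asymmetries and their restriction by $\mu\to e\gamma$ were also discussed. A random scan of the soft terms \cite{PM} found large signals compatible with the limits of that time. To our knowledge, the optimal bounds for three generations have not been determined.

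In the first part of this paper we obtain them without assuming a mechanism of flavour violation. The main results are the envelope (\ref{main}), the largest $e\mu$ signal without $e$--$\mu$ mass insertion (\ref{chainmax}), and the CP bounds (\ref{cp}). No expansion in $\Delta\mt/\Gamma$ is made. In the second part we return to the seesaw model and examine which of the correlations found in \cite{DKPRR} survive for general Yukawa couplings.

\section{Collider signals allowed by the radiative decays}

\subsection{Oscillation probabilities and decay rates}

We adopt the approximations that lead to (\ref{two}): the sleptons of one multiplet are narrow and nearly degenerate, and they have a common width. Unequal widths and $t$-channel production are treated in section~\ref{sec:t}. In the flavour basis we write the mass matrix as
\begin{equation}
m^2_{\tilde l}=\mt^2{\bf 1}+2\mt\Gamma X,\qquad X_{\alpha\beta}=\sum_iE_iW^*_{i\alpha}W_{i\beta},
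\end{equation}
where $X$ is an arbitrary hermitian matrix. With $S(t)=e^{-iXt}$, the cross-sections in units of the flavour conserving ones are \cite{ACFH2}
\begin{equation}
\Ps_{\alpha\beta}=\int_0^\infty\!dt\,e^{-t}|S_{\alpha\beta}(t)|^2,\qquad
\Pp_{\alpha\beta}=\int_0^\infty\!dt\,t\,e^{-t}|S_{\alpha\beta}(t)|^2.\label{P}
\end{equation}
In the second expression $t$ is the sum of the two decay times. It applies to flavour-blind production, for example by the Drell--Yan process, or of left-handed sleptons at a LC with a right-handed electron beam. In both matrices each row and each column sums to one.

As in the seesaw model, we take flavour violation to reside in the left-handed sleptons, and the flavour-blind parameters to be real. To first order in the lepton Yukawa couplings, each one-loop dipole diagram \cite{HMTY} has the flavour structure $\sum_iW^*_{i\alpha}W_{i\beta}f(E_i)$. Hence
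\begin{equation}
B_{\alpha\beta}=B_{\beta\alpha}\equiv\frac{Br(l_\alpha\to l_\beta\gamma)}{Br(l_\alpha\to l_\beta\nu\bar\nu)}=|f(X)_{\alpha\beta}|^2
\end{equation}
for $m_{l_\alpha}>m_{l_\beta}$, with one real function $f$ for all channels. The remaining spectrum enters our bounds only through
\begin{equation}
B_0=\min f'(E)^2,
\end{equation}
where the minimum is taken over an interval containing the $E_i$. We assume $B_0>0$. Since $f$ varies on the scale $E\sim\mt/\Gamma$, one has $B_{\alpha\beta}=B_0|X_{\alpha\beta}|^2$ to leading order in $\Delta\mt/\mt$.

The following consequence does not need this expansion. Define
\begin{equation}
g_\alpha^2=\sum_{\beta\ne\alpha}|X_{\alpha\beta}|^2=\frac12\sum_{i,j}|W_{i\alpha}|^2|W_{j\alpha}|^2(E_i-E_j)^2.\label{g}
\end{equation}
The same identity holds for $f(X)$, and $[f(E_i)-f(E_j)]^2\ge B_0(E_i-E_j)^2$. Therefore
\begin{equation}
g_\alpha^2\le\frac1{B_0}\sum_{\beta\neq\alpha}B_{\alpha\beta},\label{gB}
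\end{equation}
with equality for $\Delta\mt/\mt\to0$.

\subsection{The largest signal}

For any number of flavours, any $X$ and $\beta\ne\alpha$, we claim that
\begin{equation}
\boxed{\;\Ps_{\alpha\beta},\,\Ps_{\beta\alpha}\le\chi_\alpha,\qquad
\Pp_{\alpha\beta},\,\Pp_{\beta\alpha}\le\bar\chi_\alpha(3-4\bar\chi_\alpha)\le\frac9{16}\;}\label{main}
\end{equation}
where
\begin{equation}
\chi_\alpha=\frac{2g_\alpha^2}{1+4g_\alpha^2},\qquad\bar\chi_\alpha=\min\Big(\chi_\alpha,\frac38\Big).
\end{equation}
The bounds are non-decreasing in $g_\alpha$, so that (\ref{gB}) may be inserted. For a given upper limit on $g_\alpha$ they cannot be improved. They are attained by (\ref{two}) with $\sin2\tilde\theta=1$ and $x=2g_\alpha$, or with $x=\sqrt3$ in pair production if $4g_\alpha^2>3$. The leading terms $2g_\alpha^2$ and $6g_\alpha^2$ also follow from the Mandelstam--Tamm inequality \cite{MT}, but that inequality gives no information after the first half period.

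To prove (\ref{main}), consider matrices as vectors with the scalar product $(A,A')={\rm Tr}\,A^\dagger A'$. The operator ${\cal L}=[X,\,\cdot\,]$ is hermitian. With the flavour projectors $\Pi_\alpha$ and ${\cal R}=(1+i{\cal L})^{-1}$, eq.~(\ref{P}) reads
\begin{equation}
p\equiv\Ps_{\beta\alpha}=(\Pi_\beta,{\cal R}\Pi_\alpha),\qquad P\equiv\Pp_{\beta\alpha}=(\Pi_\beta,{\cal R}^2\Pi_\alpha).
\end{equation}
It suffices to bound these, since $X\to-X$ interchanges $\alpha$ and $\beta$. We drop the index of $g_\alpha$ and $\chi_\alpha$ and take $g>0$, the case $g=0$ being trivial.

Let $\langle h(x)\rangle=(\Pi_\alpha,h({\cal L})\Pi_\alpha)$. This is an average over $x=E_i-E_j$ with the weights appearing in (\ref{g}). It is symmetric under $x\to-x$, and $\langle x^2\rangle=2g^2$. The total flavour violating fractions are
\begin{gather}
q_1=1-\Ps_{\alpha\alpha}=\Big\langle\frac{x^2}{1+x^2}\Big\rangle,\nonumber\\
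q_2=1-\Pp_{\alpha\alpha}=q_1+2n,\qquad n=\Big\langle\frac{x^2}{(1+x^2)^2}\Big\rangle .
\end{gather}
Clearly $p\le q_1$ and $P\le q_2$. The Cauchy--Schwarz inequality gives
\begin{equation}
q_1^2\le2g^2n.\label{CS}
\end{equation}

The matrix ${\cal L}\Pi_\alpha$ has no diagonal entries, so that $\Pi_\alpha$, $\Pi_\beta$ and ${\cal L}\Pi_\alpha/(\sqrt2g)$ are orthonormal. We apply Bessel's inequality to ${\cal R}\Pi_\alpha$ and ${\cal R}^2\Pi_\alpha$. Their squared norms are $1-q_1$ and $1-q_1-n$, and their scalar products with ${\cal L}\Pi_\alpha$ are $-iq_1$ and $-2in$. This yields
\begin{align}
p^2+q_1^2&\le q_1-\frac{q_1^2}{2g^2},\label{B1}\\
P^2+q_2^2&\le q_2+n-\frac{2n^2}{g^2}.\label{B2}
\end{align}
Using $2pq_1\le p^2+q_1^2$ and $q_1\ge p$ in (\ref{B1}), we obtain $2p\le1-p/(2g^2)$, that is $p\le\chi$. For pair production we distinguish two cases.

{\it (i) $\chi\le1/4$.} Put $n=2g^2\zeta^2$ with $\zeta>0$, and $\zeta_0=1-2\chi\ge1/2$. Then $2g^2\zeta_0=\chi$, and (\ref{CS}) implies
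\begin{equation}
q_2\le2g^2\zeta(1+2\zeta).\label{q2}
\end{equation}
If $\zeta\le\zeta_0$, this already gives $P\le q_2\le\chi(3-4\chi)$. If $\zeta>\zeta_0$, the last two terms of (\ref{B2}) add up to the negative number $2g^2\zeta^2(1-4\zeta^2)$. Dividing (\ref{B2}) by $q_2$ and using (\ref{q2}), we find
\begin{equation}
2P\le1+\zeta(1-2\zeta)<1+\zeta_0(1-2\zeta_0)=2\chi(3-4\chi).
\end{equation}

{\it (ii) $\chi>1/4$.} The operator ${\cal V}=2{\cal R}-1$ is unitary. Therefore $a={\cal V}\Pi_\alpha$ and $b={\cal V}^\dagger\Pi_\beta$ are unit vectors, and
\begin{equation}
P=p+\frac14(b,a)=p+\frac14-\frac18\|a-b\|^2.
\end{equation}
Their diagonal entries satisfy
\begin{equation}
a_{\beta\beta}=b_{\alpha\alpha}=2p,\qquad a_{\alpha\alpha}=2\Ps_{\alpha\alpha}-1\le1-2p,\qquad b_{\beta\beta}=2\Ps_{\beta\beta}-1\le1-2p.
\end{equation}
For $p\ge1/4$ it follows that $\|a-b\|^2\ge2(4p-1)^2$, whence $P\le p(3-4p)$. For $p<1/4$ one has $P<1/2<\bar\chi(3-4\bar\chi)$. Since $p\le\chi$, and $p(3-4p)$ increases up to its maximum at $p=3/8$, the proof is complete.

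In particular, $\tau\to\mu\gamma$ and $\mu\to e\gamma$ together bound the $\tau\mu$ signal, whatever the selectron--stau mixing and the CP phase may be. At equal $g_\mu$, a third generation cannot raise this signal above its largest two-generation value, which is the case studied in \cite{DKPRR}.

The argument also converts collider data into a guaranteed radiative rate. From (\ref{gB}) and (\ref{CS}),
\begin{equation}
\sum_{\beta\ne\alpha}B_{\alpha\beta}\ge B_0\,\frac{(1-\Ps_{\alpha\alpha})^2}{\Ps_{\alpha\alpha}-\Pp_{\alpha\alpha}}.\label{inverse}
\end{equation}
For two generations and $\Delta\mt/\mt\to0$ this is an equality, for every mixing angle and every $x$.

\subsection{Three generations in closed form}

For the individual channels we need $P_{\alpha\beta}(s)=\int_0^\infty dt\,e^{-st}|S_{\alpha\beta}|^2$, which gives $\Ps=P(1)$ and $\Pp=-P'(1)$. Choose $\mt$ such that ${\rm Tr}X=0$. Order the eigenvalues as $E_1\le E_2\le E_3$, and put $x_{ij}=E_i-E_j$ and
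\begin{equation}
w=x_{21}x_{32},\qquad u=x_{31}^2-w=\tfrac32{\rm Tr}X^2\ge3w,\qquad d=\det X.
\end{equation}
With $(\alpha,\beta,\gamma)$ a permutation of the flavours, let
\begin{gather}
A_1=X_{\alpha\beta},\qquad A_2=(X^2)_{\alpha\beta}=X_{\alpha\gamma}X_{\gamma\beta}-X_{\gamma\gamma}X_{\alpha\beta},\nonumber\\
J={\rm Im}\,A_1A_2^*={\rm Im}\,X_{\alpha\beta}X_{\beta\gamma}X_{\gamma\alpha}.
\end{gather}
Then
\begin{equation}
P_{\alpha\beta}(s)=\frac{2}{sD}\left\{N\Big[|A_2|^2+\frac N9|A_1|^2-sJ\Big]-9d\,{\rm Re}\,A_1A_2^*\right\},\label{closed}
\end{equation}
where $N=3s^2+u$ and
\begin{equation}
D=s^2(s^2+u)^2+w^2(u+w)=\frac{N^2(3s^2+4u)}{27}-27d^2.\label{D}
\end{equation}

To derive this, let $z=E+is/2$ and $Q=\det(z-X)=z^3-uz/3-d$. Parseval's theorem and Cramer's rule give
\begin{equation}
P_{\alpha\beta}(s)=\int\frac{dE}{2\pi}\,\frac{|A_1z+A_2|^2}{|Q|^2}.
\end{equation}
We thus need the moments $I_k=\int(dE/2\pi)E^k/|Q|^2$. All zeros of $Q$ lie in the lower half of the $E$ plane. Hence $\int(dE/2\pi)E^k/Q$ vanishes for $k=0,1$, and its principal value is $-i/2$ for $k=2$. Now insert $1/Q=Q^*/|Q|^2$, where
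\begin{equation}
Q^*=E^3-b_1E-d-\frac{3is}2(E^2-b_2),\qquad b_1=\frac{3s^2}4+\frac u3,\qquad b_2=\frac{s^2}{12}+\frac u9 .
\end{equation}
The real and imaginary parts give
\begin{equation}
I_2=b_2I_0,\qquad I_3=b_1I_1+dI_0=b_2I_1,\qquad I_4=b_1I_2+dI_1=b_2I_2+\frac1{3s}.
\end{equation}
The solution is $I_0=2N/(sD)$, $I_1=-9d/(sD)$, which proves (\ref{closed}). The two forms of $D$ agree because the discriminant of $Q$ is $4u^3/27-27d^2=w^2(u+w)$. From now on $D$ denotes the value at $s=1$, for which
\begin{equation}
(1+u)^2\le D\le\frac{(3+u)^2(3+4u)}{27}.\label{Dbounds}
\end{equation}

We shall also use the numbers $a_i=W^*_{i\alpha}W_{i\beta}$. They satisfy $\sum_ia_i=0$ and $\sum_i|a_i|\le1$, so that
\begin{equation}
|a_2|\le\tfrac12.\label{a2}
\end{equation}

\subsection{The $e\mu$ signal without $\mu\to e\gamma$}\label{sec:chain}

The limits (\ref{limits}) suggest the case $X_{e\mu}=0$. The $\tau\mu$ and $\tau e$ channels are then covered by (\ref{main}), with $g_\mu=|X_{\mu\tau}|$ and $g_e=|X_{e\tau}|$. For the $e\mu$ channel put $c=|X_{e\tau}X_{\tau\mu}|$. To leading order in $\Delta\mt/\mt$ this equals $\sqrt{B_{\tau e}B_{\tau\mu}}/B_0$. Eq.~(\ref{closed}) reduces to
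\begin{equation}
\Ps_{e\mu}=\frac{2c^2(3+u)}{D},\qquad
\Pp_{e\mu}=2c^2\left[\frac{u-3}{D}+\frac{2(1+u)(3+u)^2}{D^2}\right].\label{chain}
\end{equation}
Both expressions decrease with $D$ at fixed $u$. For the second one and $u<3$ this follows from (\ref{Dbounds}). Moreover,
\begin{equation}
c=\big|[(X-E_1)(X-E_3)]_{e\mu}\big|=|a_2|w\le w/2 .
\end{equation}
At given $c$, the exact maxima are therefore
\begin{equation}
\boxed{\;\max P_{e\mu}=\sup_{u\ge6c}\ \big[\mbox{eq.~(\ref{chain}) with }D=(1+u)^2+4c^2(u+2c)\big]\;}\label{chainmax}
\end{equation}
provided that every point with $w=2c$ and $u\ge6c$ is realized. This is achieved, up to a multiple of the unit matrix, by
\begin{equation}
X_0=\begin{pmatrix}0&\sqrt c&0\\ \sqrt c&\Delta&\sqrt c\\0&\sqrt c&0\end{pmatrix}\quad\mbox{in the basis }(e,\tau,\mu).\label{X0}
\end{equation}
Its eigenvalues are $0$ and $(\Delta\pm\sqrt{\Delta^2+8c})/2$, so that $w=2c$ and $u=6c+\Delta^2$. The extremal matrices have equal rates for the two $\tau$ decays, whose limits in (\ref{limits}) are also nearly equal.

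For single production the derivative in $u$ has the sign of $4(c-1)^2(1+2c)-(u+3)^2$. With $c_0=(13+3\sqrt{21})/4\simeq6.7$ one finds
\begin{equation}
\max\Ps_{e\mu}=\frac{6c^2}{(1+2c)(1+8c)}\quad(c\le c_0),\qquad
\frac{(\sqrt{1+2c}-1)^2}{4(c-1)}\quad(c\ge c_0).
\end{equation}

Small mass insertions suffice for a large signal. For $\Delta=0$ and $c=1/2$, where neighbouring masses differ by one width,
\begin{equation}
\Ps_{e\mu}=\frac3{20},\qquad\Pp_{e\mu}=\frac9{25}.\label{example}
\end{equation}
A split stau does not remove the effect: $\Delta=c=10$ gives $\Pp_{e\mu}\simeq0.50$. For $\Delta\to\infty$ at fixed $x=2c/\Delta$, eq.~(\ref{chain}) tends to (\ref{two}) with maximal mixing. Thus, as $\Gamma/\mt\to0$, the absolute maxima $1/2$ and $9/16$ are approached with $X_{e\mu}=0$.

The product $X_{e\tau}X_{\tau\mu}$ is known to contribute to $\mu\to e\gamma$ as well \cite{EHRS,IS,AHH}. In the loop, however, the second insertion costs a factor $\Gamma/\mt$, whereas in the oscillation it costs nothing. For $X_0$ of order one,
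\begin{equation}
B_{\mu e}\sim B_0\,c^2\,(\Gamma/\mt)^2.\label{second}
\end{equation}
Even this remainder is absent for
\begin{equation}
X=f^{-1}\big(f(0){\bf 1}+f'(0)X_0\big)=X_0+{\cal O}(\Gamma/\mt),
\end{equation}
which has $f(X)_{e\mu}=0$ and the same collider signals up to ${\cal O}(\Gamma/\mt)$. The non-dipole amplitudes for $\mu\to3e$ and $\mu$--$e$ conversion also start at second order in $\Gamma/\mt$. Consequently, the sum over $\beta$ in (\ref{gB}) cannot be replaced by a single term.

For orientation, the usual order-of-magnitude formula \cite{CI} gives
\begin{equation}
B_0\sim\frac{4\alpha^3\tan^2\beta}{G_F^2\mt^4}\Big(\frac\Gamma\mt\Big)^2\sim4\cdot10^{-11}
\end{equation}
for $\mt=500$~GeV, $\Gamma/\mt=1.5\cdot10^{-3}$ and $\tan\beta=10$. Two-generation mixing is then limited to $|X_{e\mu}|\lesssim0.06$ and $\Pp_{e\mu}\lesssim2\%$. The example (\ref{example}) gives $36\%$, with $Br(\mu\to e\gamma)$ of order $10^{-16}$ and radiative $\tau$ branching ratios below $10^{-11}$.

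\subsection{CP asymmetries}

The CP-odd signals, in contrast, are bounded by any one of the radiative decays. Let $\epsilon^2$ be the smallest of the three ratios $B_{\gamma\gamma'}/B_0$, in practice $B_{\mu e}/B_0$. In every channel,
\begin{equation}
\boxed{\;|\Ps_{\alpha\beta}-\Ps_{\beta\alpha}|\le\frac23\,\epsilon,\qquad|\Pp_{\alpha\beta}-\Pp_{\beta\alpha}|\le\kappa\,\epsilon\;}\label{cp}
\end{equation}
where
\begin{equation}
\kappa=\max_{w>0}\frac{12w(2+5w)}{(1+w)^2(1+4w)^2}\simeq1.56 .\label{kappa}
\end{equation}
The maximum lies at $20w^3+12w^2=1$.

For the proof, recall that $|J|=|\tilde J|\,w\,x_{31}$ with $\tilde J={\rm Im}\,a_1a_2^*$, and that $|\tilde J|$ is the same for every pair of flavours \cite{ACFH2}. Take the $a_i$ of the pair $\gamma\gamma'$ that defines $\epsilon$. From $\sum_ia_i=0$,
\begin{equation}
{\rm Im}\big[a_2^*f(X)_{\gamma\gamma'}\big]=\tilde J\,[f(E_1)-f(E_3)].
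\end{equation}
With (\ref{a2}) this gives $|\tilde J|x_{31}\le\epsilon/2$, and hence $|J|\le\epsilon w/2$. Only the term $-sJ$ in (\ref{closed}) is odd under $\alpha\leftrightarrow\beta$. The two asymmetries are therefore at most $\epsilon K_1$ and $\epsilon K_2$, where
\begin{equation}
K_1=\frac{2w(3+u)}D,\qquad K_2=\frac{4wG}{D^2},\qquad G=(1+u)(3+u)^2-3D .
\end{equation}
Note that $G\ge(3+u)^2(6+5u)/9>0$ by (\ref{Dbounds}).

The function $D-3w(3+u)$ increases with $u$ for $u\ge3w$, and equals $(1+w)(1-2w)^2$ at $u=3w$. Thus $K_1\le2/3$. For $u\ge2$, eq.~(\ref{Dbounds}) then gives
\begin{equation}
K_2\le K_1\Big[\frac{2(3+u)}{1+u}-\frac6{3+u}\Big]\le\frac23\cdot\frac{32}{15}<\kappa .
\end{equation}
For $u\le2$ we use $w\,\partial_wD\le u^3/3$, which implies
\begin{equation}
w\,\partial_w\ln K_2\ge1-\frac{u^3}3\Big[\frac{27}{(3+u)^2(6+5u)}+\frac2{(1+u)^2}\Big]>0 .
\end{equation}
Indeed, the subtracted term increases with $u$ and is below $0.78$ at $u=2$. So $K_2$ is largest at $w=u/3$, where it equals the function in (\ref{kappa}). This proves (\ref{cp}).

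Both constants are optimal. Take (\ref{X0}) with $\Delta=0$ and $c=w/2$, and add $X_{e\mu}=i\epsilon$. Then $|J|=\epsilon w/2$ and $u=3w$ to first order in $\epsilon$, and the bounds are saturated for $\Gamma/\mt\ll\epsilon\to0$ at $w=1/2$ and $w\simeq0.243$, respectively.

\subsection{The $t$-channel and unequal widths}\label{sec:t}

With general beam polarization, the LC amplitude is \cite{ACFH2}
\begin{equation}
{\cal M}_s\,S_{\alpha\beta}(t_1+t_2)+{\cal M}_t\,S_{\alpha e}(t_1)S_{e\beta}(t_2),
\end{equation}
to be squared and integrated with the weight $e^{-t_1-t_2}$. Let $\sigma_s$, $\sigma_t$ and $\sigma_{st}$ be the $s$-channel, $t$-channel and interference parts of the flavour conserving first-generation cross-section, including branching ratios. The triangle inequality gives
\begin{equation}
\sqrt{\sigma_{\alpha\beta}}\le\sqrt{\sigma_s\Pp_{\alpha\beta}}+\sqrt{\sigma_t\Ps_{\alpha e}\Ps_{e\beta}}\,.\label{full}
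\end{equation}
Inserting (\ref{main}), and $\Ps_{\tau e}\le1/2$, we obtain for the complete process
\begin{equation}
\sigma_{\tau\mu}\le\big(\sqrt{6\sigma_s}+\sqrt{\sigma_t}\big)^2\,\frac{B_{\tau\mu}+B_{\mu e}}{B_0}.
\end{equation}

In the example (\ref{example}) one has $S_{ee}=\cos^2(t/2)$ and $S_{e\mu}=-\sin^2(t/2)$. Integration gives, for each charge assignment,
\begin{equation}
\sigma_{e\mu}=\frac9{25}\sigma_s+\frac{39}{400}\sigma_t+\frac{107}{800}\sigma_{st}\ge0.047\,\sigma_t,
\end{equation}
where we used $|\sigma_{st}|\le2\sqrt{\sigma_s\sigma_t}$. The signal therefore cannot be cancelled by interference.

The stau width may differ from the others \cite{DGT}. Let the widths $\Gamma_\alpha$ be diagonal in flavour, and let $\Gamma$ be the smallest. Then $X_{\alpha\alpha}$ acquires the imaginary part $-(\Gamma_\alpha/\Gamma-1)/2$, so that $\|S(t)\|\le1$. The integrals (\ref{P}) are multiplied by $\Gamma_\alpha/\Gamma$ and $\Gamma_\alpha\Gamma_\beta/\Gamma^2$, respectively. If $\hat S$ is the evolution with flavour $\alpha$ deleted, Duhamel's formula reads
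\begin{equation}
S_{\alpha\beta}(t)=-i\int_0^tdt'\,S_{\alpha\alpha}(t-t')\sum_{\gamma\ne\alpha}X_{\alpha\gamma}\hat S_{\gamma\beta}(t').
\end{equation}
It gives $|S_{\alpha\beta}|\le g_\alpha t$. The same bound applied to $\hat S$ gives $|S_{\alpha\beta}|\le|X_{\alpha\beta}|t+|X_{\alpha\gamma}X_{\gamma\beta}|t^2/2$ for three generations. Hence
\begin{equation}
\Pp_{\alpha\beta}\le\frac{6\,\Gamma_\alpha\Gamma_\beta}{\Gamma^2}\,\min\Big\{g_\alpha^2,\ \big(|X_{\alpha\beta}|+\sqrt5\,|X_{\alpha\gamma}X_{\gamma\beta}|\big)^2\Big\}.\label{widths}
\end{equation}
We do not claim that (\ref{full}) and (\ref{widths}) are optimal in general.

\section{Case study: the seesaw mechanism}

With mSUGRA boundary conditions at the scale $M_X$, the heavy neutrinos generate, in leading-log approximation \cite{CI,EHRS},
\begin{equation}
X=X_{\rm diag}-kH,\qquad H=Y_\nu^\dagger\ln\Big(\frac{M_X}{M}\Big)Y_\nu,\qquad k=\frac{3m_0^2+A_0^2}{16\pi^2\mt\Gamma}.
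\end{equation}
Here $X_{\rm diag}$ contains the flavour-diagonal MSSM terms, and $M={\rm diag}(M_i)$. The light neutrino mass matrix is $M_\nu=v_u^2Y_\nu^TM^{-1}Y_\nu$, with eigenvalues $m_i$ and mixing matrix $U$.

\subsection{Degenerate Majorana masses}

The model of \cite{DKPRR} has $M\propto{\bf 1}$ and a real Casas--Ibarra matrix, so that $H\propto U\,{\rm diag}(m_i)\,U^\dagger$. For $\alpha\ne\beta$,
\begin{equation}
X_{\alpha\beta}=k'\big(r\,U_{\alpha2}U^*_{\beta2}\pm U_{\alpha3}U^*_{\beta3}\big),\qquad r=\frac{m_2-m_1}{|m_3-m_1|},\label{deg}
\end{equation}
with a constant $k'$. The upper sign refers to normal ordering. For any absolute mass scale, $r\le(\Delta m^2_{21}/|\Delta m^2_{31}|)^{1/2}$ for normal and $r\le\Delta m^2_{21}/|\Delta m^2_{31}|$ for inverted ordering. In the standard parametrization, for any Dirac phase,
\begin{equation}
|X_{e\mu}|\ge|k'|\eta,\qquad\eta=c_{13}\big[s_{13}s_{23}(1-rs_{12}^2)-rs_{12}c_{12}c_{23}\big].
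\end{equation}
By (\ref{g}), $g_\alpha$ is a standard deviation, and so it is at most half the spread of the eigenvalues of the matrix in (\ref{deg}). Thus $g_\alpha\le|k'|/2$ for normal and $g_\alpha\le|k'|(1+r)/2$ for inverted ordering.

For the representative values $s_{12}^2=0.31$, $s_{13}^2=0.022$, $s_{23}^2=0.47$ and $\Delta m^2_{21}/|\Delta m^2_{31}|=0.03$, one has $\eta\ge0.037$ and $\eta\ge0.089$, respectively. To leading order in $\Delta\mt/\mt$ it follows that
\begin{equation}
g_\alpha\le14\sqrt{B_{\mu e}/B_0}\quad\mbox{(normal)},\qquad g_\alpha\le6\sqrt{B_{\mu e}/B_0}\quad\mbox{(inverted)}.\label{seesawbound}
\end{equation}
Together with (\ref{main}) and (\ref{full}), this bounds every channel by $\mu\to e\gamma$, for any $M$ and $X_{\rm diag}$.

A split stau strengthens the bound in the $\tau$ channels. Suppose that $X_{\tau\tau}$ lies a distance $\Delta$ above or below both eigenvalues of the $e\mu$ block. For an initial stau, let $\nu=1-|S_{\tau\tau}|^2$. Conservation of the expectation value of $X$ gives $\Delta\,\nu\le2g_\tau\sqrt\nu$. Hence $\Ps_{\tau\beta},\Pp_{\tau\beta}\le4g_\tau^2/\Delta^2$ for $\beta\neq\tau$. These inequalities are an analytic counterpart, for the measured $\theta_{13}$, of the suppression found numerically in \cite{DKPRR}.

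\subsection{General Yukawa couplings}

Beyond this model, $H$ can be chosen independently of $M_\nu$ \cite{DI,EHRS}. To realize (\ref{X0}), take
\begin{equation}
H=(\lambda{\bf 1}+X_{\rm diag}-X_0)/k,
\end{equation}
with $\lambda$ large enough that $H$ is positive. The term $\lambda{\bf 1}$ only shifts $\mt$. For non-singular $M_\nu$, the Takagi decomposition
\begin{equation}
v_u^2\,H^{1/2}M_\nu^{-1}(H^{1/2})^T=V^\dagger\bar MV^*
\end{equation}
defines a unitary matrix $V$ and a positive diagonal matrix $\bar M$. Solving $M_i\ln(M_X/M_i)=\bar M_i$ and setting
\begin{equation}
Y_\nu=[\ln(M_X/M)]^{-1/2}\,VH^{1/2}
\end{equation}
reproduces both $H$ and $M_\nu$.

A solution with $\ln(M_X/M_i)\ge1$ exists if $\bar M_i\le M_X/e$, and then $\|Y_\nu\|^2\le\|H\|$. Since $\bar M_i\le v_u^2\|H\|/\min m_j$, the condition holds for $\|H\|\le1$, $\min m_j\ge0.01$~eV and $M_X=2\cdot10^{16}$~GeV. For $A_0=0$ one has $1/k\simeq53\,(\Gamma/\mt)(\mt/m_0)^2$. The example (\ref{example}) can therefore be realized with perturbative couplings when $m_0\sim\mt$, $\Gamma/\mt\sim10^{-3}$, and the splittings in $X_{\rm diag}$ do not exceed a few widths.

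Ibarra and Simonetto \cite{IS} showed that running beyond the leading logarithm regenerates an $e$--$\mu$ entry proportional to $H_{e\tau}H_{\tau\mu}$. In our units it is of order $(\Gamma/\mt)\,c$ for $m_0\sim\mt$, the same order as (\ref{second}). Such Yukawa couplings thus give a large $e\mu$ signal, while $\mu\to e\gamma$ is suppressed by about $(\Gamma/\mt)^2$ relative to a two-generation model with the same signal.

\section{Summary and outlook}

We have determined how the radiative lepton decays restrict the oscillations of nearly degenerate sleptons with arbitrary flavour mixing. The correlation that holds in general involves the sum of the radiative rates of one flavour. In terms of this sum, the two-generation formulae at maximal mixing are the exact upper envelope, for each charge assignment and any CP phase. Conversely, measured single and pair fractions imply the minimal radiative rate (\ref{inverse}).

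There is no corresponding bound on the $e\mu$ signal from $\mu\to e\gamma$ alone. Oscillations through the stau give the signal (\ref{chainmax}), which can approach the absolute maximum $9/16$ in pair production. The CP asymmetries, on the other hand, obey the optimal bounds (\ref{cp}). An $e\mu$ signal above the two-generation limit, with no visible CP asymmetry, would therefore point to mixing with the third generation.

In the seesaw model with degenerate Majorana masses and a real Casas--Ibarra matrix, $\mu\to e\gamma$ bounds all channels through (\ref{seesawbound}). For general Yukawa couplings even the $e\mu$ correlation is lost, so that a search in this channel remains worthwhile if $\mu\to e\gamma$ is not found. The optimal bounds for unequal widths, for interfering $s$- and $t$-channel production, and for simultaneous mixing of right-handed sleptons remain to be found. Backgrounds and detector effects have not been considered here.

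\end{document}
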